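\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathcal{G}}

\title[Symmetric unfoldings of the cube]{No symmetric common unfolding of the cube and the regular tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open problem whether a cube and a regular tetrahedron have a common unfolding. We show that there is none whose cuts on the cube are invariant under a rotation, none with a mirror symmetry respected by both foldings, and none whose angles are rational multiples of $\pi$. The cuts may be arbitrary polygonal trees. The main step is a linear relation over $\Q(i)$ which holds whenever an unfolding of the cube tiles the plane by half-turns.
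\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be the surface of a convex polyhedron. A \emph{cut tree} on $Q$ is a tree which consists of finitely many geodesic segments and contains every vertex of $Q$. It may cross faces, and it may bend or branch anywhere. An \emph{unfolding} of $Q$ is a simple polygon $P\subset\C$ with a continuous map $f:P\to Q$ which sends $\partial P$ onto a cut tree, and sends the interior of $P$ bijectively and locally isometrically onto the complement of that tree. We also say that $P$ \emph{folds} to $Q$. A polygon which folds to two polyhedra is a \emph{common unfolding} of them. An isometry $\rho$ of $P$ \emph{descends} to $Q$ if $f\circ\rho=\rho'\circ f$ for some isometry $\rho'$ of $Q$.

M.~Demaine, Hurtado, and Pegg asked whether two different Platonic solids have a common unfolding, the standard test case being the cube and the regular tetrahedron (see \cite[Chapter 25]{DO07} and \cite{DK26}). The difficulty is that cut trees come in continuous families and have arbitrarily many segments. In this paper, we answer the question for the cube and the regular tetrahedron when the unfolding is symmetric or has rational angles.

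\begin{theorem}\label{theorem_main}
A cube and a regular tetrahedron have no common unfolding $P$ such that
\begin{enumerate}
\item the cut tree on the cube is invariant under a non-trivial rotation of the cube, or
\item every angle of $P$ is a rational multiple of $\pi$, or
\item some reflection of $P$ descends to both solids.
\end{enumerate}
\end{theorem}

Nothing is assumed in (1) about how $P$ folds to the tetrahedron. Together, (1) and (3) say that no non-trivial isometry of a common unfolding descends to both solids. We do not settle the general question: an asymmetric common unfolding with an irrational angle is not excluded. Section \ref{subsection_remaining} explains where the argument stops.

Horiyama-Uehara \cite{HU10} showed that no unfolding of the cube along its edges folds to a regular tetrahedron. There are only finitely many such unfoldings. In the other direction, Shirakawa-Horiyama-Uehara \cite{SHU11} found unfoldings of the cube which fold to nearly regular tetrahedra. Demaine-Kamata \cite{DK26} recently proved that almost all pairs of convex polyhedra have no common unfolding, but their criterion fails for every pair containing a Platonic solid. To our knowledge, no earlier result rules out cut trees of unbounded complexity for the cube and the regular tetrahedron.

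The symmetric cases of Theorem \ref{theorem_main} come from a fact about tilings. Given a lattice $\Lambda=\Z a+\Z b$ and a point $c\in\C$, let $G(\Lambda,c)$ be the group of all maps $z\mapsto z+\lambda$ and $z\mapsto 2c+\lambda-z$ with $\lambda\in\Lambda$. Every unfolding of a regular tetrahedron is a fundamental domain for such a group. An unfolding of the unit cube is \emph{normalized} if it is placed so that the faces of the cube cut it along the standard square grid with vertex set $\Z[i]$.

\begin{theorem}\label{theorem_relation}
Suppose that a normalized unfolding of the unit cube is a fundamental domain for $G(\Z a+\Z b,c)$. Then
\begin{enumerate}
\item the numbers $1,a,b,c$ are linearly dependent over $\Q(i)$, and
\item if the cut tree is invariant under a non-trivial rotation of the cube, the numbers $1,a,b$ are linearly dependent over $\Q(i)$.
\end{enumerate}
\end{theorem}

To prove this, we follow a corner of $P$ alternately through its two gluings, as in \cite{ADKU22} and \cite{DK26}. This leads from one vertex of the cube to another and gives a linear equation. The issue is that the equation could read $0=0$. We show that it would then define a functional of norm $-2$ on Thurston's Hermitian lattice \cite{Thu98} which vanishes on the cube. In the ball quotient of Deligne-Mostow \cite{DM86}, such functionals cut out the polyhedra on which two vertices have collided (see \cite{Kon07}), so one expects that none vanishes on the cube. We verify this directly.

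\subsection{Outline} Section \ref{section_preliminaries} collects background on unfoldings and twisted cohomology, and gives coordinates for deformations of the cube. Theorem \ref{theorem_relation} is proved in Section \ref{section_relation} and Theorem \ref{theorem_main} in Section \ref{section_tetrahedron}.

\section{Preliminaries}\label{section_preliminaries}

\subsection{Unfoldings and tilings}
We always orient a polyhedron so that the folding map preserves orientation. A \emph{corner} of $P$ is a boundary point whose interior angle is not $\pi$, and a \emph{side} is a segment between consecutive corners. The interior angles at the preimages of a point of the cut tree add up to the total angle at that point.

Let $C$ be the surface of the unit cube. Away from its vertices, $C$ has charts which take faces into squares of the standard grid. Their transition maps have the form $z\mapsto i^kz+\lambda$ with $\lambda\in\Z[i]$. The interior of an unfolding is simply connected, so after moving it by an isometry, $f^{-1}$ is one of these charts. Thus every unfolding of $C$ can be normalized, and we always assume it is.

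Set $\omega=e^{2\pi i/3}$. A regular tetrahedron is isometric to $\C/G(\Lambda,c)$ for a hexagonal lattice $\Lambda=t\Z[\omega]$. Its vertices are the images of the centers of the half-turns. If $P$ folds to it, the folding map lifts to an isometry of the plane. After changing $t$ and $c$, the folding map is therefore the quotient map, and $P$ is a fundamental domain for $G(\Lambda,c)$ (see \cite{Aki07}). If $P$ also folds to $C$, comparing areas gives
\begin{equation}\label{equation_scale}
|t|^2=8\sqrt3.
\end{equation}

\begin{lemma}\label{lemma_galois}
Let $K$ be a cyclotomic field containing $i$ and $\omega$. If $x,y\in K$ and $|x|^2=8\sqrt3\,|y|^2$, then $x=y=0$. In particular, $t\notin K$.
\end{lemma}
\begin{proof}
Apply an automorphism of $K$ which sends $\sqrt3$ to $-\sqrt3$. It commutes with complex conjugation, so the left side remains non-negative while the right side becomes non-positive.
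\end{proof}

\subsection{Twisted cohomology}
We recall some standard facts, for which see \cite[Section 2]{DM86} and \cite{Thu98}. Let $Y$ be an oriented surface of finite type with a flat complex line bundle $\LL$ whose transition maps are powers of $i$. We write $H^1_c(Y)$ for compactly supported cohomology with coefficients in $\LL$. Using $\Z[i]$ or $\Q(i)$ in place of $\C$ defines its \emph{integral} and \emph{rational} classes. It has the Hermitian form
$$\langle\eta,\eta'\rangle=\frac i2\int_Y\eta\wedge\overline{\eta'},\qquad A(\eta):=\langle\eta,\eta\rangle .$$
Extension by zero preserves this form, and classes with disjoint supports are orthogonal. A path from one end of $Y$ to an end of $Y$ gives a \emph{period} functional on $H^1_c(Y)$, well-defined up to a power of $i$. Periods of integral classes lie in $\Z[i]$.

Suppose $Y$ is a sphere with $n$ punctures, each with non-trivial monodromy. Then $H^1_c(Y)\to H^1(Y)$ is an isomorphism, the dimension is $\max(n-2,0)$, and the form is non-degenerate. Every functional is then $\delta=\langle\,\cdot\,,w\rangle$ for a unique $w$, and we call $A(w)$ the \emph{norm} of $\delta$. In coordinates where $A=\sum a_k|z_k|^2$, the norm of $\sum m_kz_k$ is $\sum|m_k|^2/a_k$. When $n\geq2$, removing one more point from $Y$ raises the dimension of $H^1_c$ by one, and every integral class lifts to an integral class of the smaller surface.

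Now let $Q$ be a flat cone sphere with an atlas whose transition maps have derivatives in $\{\pm1,\pm i\}$. Take $\LL$ to be the tangent bundle, and write $H(Q)$ for $H^1_c$ of the complement of the cone points. If $Q$ is divided into polygons whose vertices are the cone points, a class $\eta\in H(Q)$ is an assignment of periods to the edges for which every polygon closes up, and $A(\eta)$ is the sum of the signed areas of the resulting polygons. The periods of $dz$ define a class $[dz]\in H(Q)$ with $A([dz])=\mathrm{Area}(Q)$. They also define a class when an additional point is removed.

\subsection{Coordinates for the cube}\label{subsection_coordinates}
For $\eta\in H(C)$ and an edge of $C$, the ratio of the periods of $\eta$ and $[dz]$ over that edge involves no choices. If a face has ratios $e_0,\dots,e_3$ in counterclockwise order, it closes up when $\sum i^ke_k=0$. Its signed area is then $\frac14\mathrm{Re}\big(\overline{(e_0+e_2)}(e_1+e_3)\big)$.

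Choose a top face and the opposite bottom face. For $j\in\Z/4$, denote the ratios on the top, bottom, left, and right edges of the $j$-th lateral face, seen from outside, by $x_j$, $x'_j$, $h_j$, and $h_{j+1}$. The closing conditions are
$$\sum i^jx_j=0,\qquad\sum i^{-j}x'_j=0,\qquad h_{j+1}-h_j=i(x'_j-x_j).$$
Their general solution has six parameters $p,r,q,q',y,y'$:
\begin{equation}\label{equation_coordinates}
\begin{gathered}
x_j=p+(-1)^jq+i^jy,\qquad x'_j=p+(-1)^jq'+i^{-j}y',\\
h_j=r+\tfrac i2(-1)^j(q-q')-\tfrac{1-i}2\,i^jy-\tfrac{1+i}2\,i^{-j}y'.
\end{gathered}
\end{equation}
The class $[dz]$ has $p=r=1$ and all other parameters zero. The top and bottom faces have areas $|p|^2-|q|^2$ and $|p|^2-|q'|^2$. Because $\frac12(h_j+h_{j+1})=r-\frac12i^jy-\frac12i^{-j}y'$, the lateral faces have total area $4\mathrm{Re}(\bar pr)-|y|^2-|y'|^2$. Adding these gives
\begin{equation}\label{equation_area}
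A=\tfrac23|2p+r|^2-\tfrac23|r-p|^2-|q|^2-|q'|^2-|y|^2-|y'|^2.
\end{equation}

\begin{lemma}\label{lemma_arcnorm}
Let $Y$ be a punctured sphere with non-trivial monodromy at every puncture. Suppose $\alpha$ is a simple arc joining two distinct punctures, each of which has the monodromy of a vertex of $C$. Then the period over $\alpha$ has norm $-2$.
\end{lemma}
\begin{proof}
The class dual to this period is supported in a twice punctured disk around $\alpha$. Its value under $A$ depends only on that oriented disk and its flat bundle. Hence we may compute it for an edge of $C$. By (\ref{equation_area}), the functional $x_0=\frac13(2p+r)-\frac13(r-p)+q+y$ has norm $\frac16-\frac16-1-1=-2$.
\end{proof}

\section{Proof of Theorem \ref{theorem_relation}}\label{section_relation}

We first show that the cube is not annihilated by an integral functional of norm $-2$ (Section \ref{subsection_roots}). We then build a sphere from the two gluings of $P$ and use an arc on it to produce the relation (Section \ref{subsection_sphere}). Finally, we show that a symmetric unfolding may be assumed to tile symmetrically (Section \ref{subsection_symmetrize}).

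\subsection{Functionals vanishing on the cube}\label{subsection_roots}
Let $\sigma$ be a rotation of $C$ of order two. The quotient $C/\sigma$ has four cone points of angle $3\pi/2$ and two of angle $\pi$. Pullback identifies the four-dimensional space $H(C/\sigma)$ with a subspace of $H(C)$ and doubles $A$. A class in $H(C)$ or $H(C/\sigma)$ is \emph{edge-integral} if all of its ratios $x_j,x'_j,h_j$ lie in $\Z[i]$. By the closing conditions, it is enough to check the $x_j$, the $x'_j$, and $h_0$.

\begin{lemma}\label{lemma_noroot}
Let $Q_0$ be $C$ or $C/\sigma$. Suppose a functional $\delta$ on $H(Q_0)$ vanishes on $[dz]$ and takes values in $\Z[i]$ on edge-integral classes. Then its norm is not $-2$.
\end{lemma}
\begin{proof}
Assume the norm is $-2$. When we specify a class below, parameters which are not mentioned are zero.

First let $Q_0=C$. Because $\delta([dz])=0$, we can write $\delta=m(r-p)+\beta q+\beta'q'+\gamma y+\gamma'y'$. By (\ref{equation_area}),
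\begin{equation}\label{equation_two}
\tfrac32|m|^2+|\beta|^2+|\beta'|^2+|\gamma|^2+|\gamma'|^2=2.
\end{equation}
The class $r=1$ is edge-integral, so $m$ is zero or a unit of $\Z[i]$. The classes $(y,r)=(1,\frac{1-i}2)$ and $(y',r)=(1,\frac{1+i}2)$ are also edge-integral. If $m$ is a unit, they give $|\gamma|^2\geq\frac12$ and $|\gamma'|^2\geq\frac12$, which contradicts (\ref{equation_two}). Hence $m=0$.

Now $\delta$ does not involve $r$, so it takes a value in $\Z[i]$ whenever all $x_j$ and $x'_j$ lie in $\Z[i]$. Setting one of $q,q',y,y'$ equal to $1$ shows that $\beta,\beta',\gamma,\gamma'\in\Z[i]$. The classes
$$q=y=\tfrac{1+i}2,\qquad q'=y'=\tfrac{1+i}2,\qquad p=q=q'=\tfrac12$$
show that $1+i$ divides $\beta+\gamma$ and $\beta'+\gamma'$, and that $2$ divides $\beta+\beta'$. Thus the four coefficients are congruent modulo $1+i$. By (\ref{equation_two}), one of them has modulus $\sqrt2$ and the others vanish. Since $2$ divides $\beta+\beta'$, we get $\beta=\beta'=0$. Finally, the class
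\begin{equation}\label{equation_test}
p=\tfrac{1+i}4,\qquad q=q'=\tfrac{1-i}4,\qquad y=y'=\tfrac12
\end{equation}
has $x=(1,i,0,0)$ and $x'=(1,0,0,i)$. So $2$ divides $\gamma+\gamma'$, which is a contradiction.

Next let $Q_0=C/\sigma$. Every rotation of order two exchanges some pair of opposite faces, and we take these as the top and bottom. Classes in $H(Q_0)$ then satisfy $x'_j=x_{k-j}$ for a fixed $k$, that is, $q'=(-1)^kq$ and $y'=i^ky$. Since $H(Q_0)$ has dimension four, it has coordinates $p,r,q,y$, and
$$A=\tfrac13|2p+r|^2-\tfrac13|r-p|^2-|q|^2-|y|^2.$$
Write $\delta=m(r-p)+\beta q+\gamma y$, so that $3|m|^2+|\beta|^2+|\gamma|^2=2$. As before $m\in\Z[i]$, so $m=0$. The class $p=q=\frac12$ gives $\beta\in2\Z[i]$, so $\beta=0$. The values of $p,q,y$ in (\ref{equation_test}) give $\gamma\in2\Z[i]$, which contradicts $|\gamma|^2=2$.
\end{proof}

\subsection{The sphere of two gluings}\label{subsection_sphere}
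Let $P$ be an unfolding of $C$. We treat two situations at once.
\begin{enumerate}
\item[(I)] $P$ is a fundamental domain for $G(\Lambda,c)$. We set $D=P$, $Q_0=C$, and $Q_1=\C/G(\Lambda,c)$, and we choose a point $o\in\Q(i)$ in the interior of $P$.
\item[(II)] The half-turn $\sigma$ about an interior point $o$ preserves $P$ and descends to $C$, and $P$ tiles the plane by a lattice $\Lambda'$. We set $D=P/\sigma$, $Q_0=C/\sigma$, and $Q_1=\C/G(\Lambda',o)$. Here $o$ maps to the center of a face or an edge, so again $o\in\Q(i)$.
\end{enumerate}
In both situations $D$ is a disk, and there are maps $f_j:D\to Q_j$ which only identify boundary points. Define
$$\Sigma=(\partial D\times[0,1])/\!\sim,$$
where $(x,j)\sim(x',j)$ if $j\in\{0,1\}$ and $f_j(x)=f_j(x')$. The \emph{equator} $\partial D\times\{\frac12\}$ divides $\Sigma$ into open halves $\Sigma_0$ and $\Sigma_1$. A homeomorphism $D\setminus\{o\}\cong\partial D\times[0,\frac12)$ identifies $\Sigma_j$ with $Q_j\setminus\{f_j(o)\}$. Hence $\Sigma$ is a sphere. We orient it to agree with $Q_0$, so it disagrees with $Q_1$.

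Let $V\subset\Sigma$ be the set of cone points of $Q_0$ and $Q_1$ other than the points $f_j(o)$. Those of angle $3\pi/2$ are the \emph{cube vertices}, and the others have angle $\pi$. Set $Y=\Sigma\setminus V$ and $Y_j=\Sigma_j\setminus V$. The tangent bundles of $Q_0$ and $Q_1$ both agree with that of $D$ near the equator, so they form one flat bundle $\LL$ on $Y$. Let $\xi_j\in H^1_c(Y_j)$ be the class of $dz$, and set
$$\xi=\xi_0+\xi_1\in H^1_c(Y).$$
The class $\xi_0$ is rational because $P$ is normalized and $o\in\Q(i)$.

Let $\GG\subset\Sigma$ be the union of $V$ and the segments $\{x\}\times[0,1]$, where $x$ is a corner of $D$. It is a finite part of the vertex matching diagram used in \cite{DK26}, and part (3) below is a form of the angle balance proved there. A component of $\Sigma\setminus\GG$ is called a \emph{region}. A side of $D$ \emph{belongs} to the region containing the open rectangle over it.

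\begin{lemma}\label{lemma_regions}
The following hold.
\begin{enumerate}
\item Over each region $S$, the bundle $\LL$ contains a flat real line bundle $\ell_S$, which over each side is spanned by the direction of that side.
\item We have $\xi=\sum_S\xi_S$, where $\xi_S\in H^1_c(S)$ has coefficients in $\ell_S$.
\item Each component of $\GG$ contains an even number of cube vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
A point of $f_j(\partial D)$ outside $\GG$ has total angle $2\pi$, and each of its preimages has angle $\pi$. So exactly two sides are glued there, and the gluing takes the direction of one to the direction of the other. This proves (1).

Give $\Sigma$ the cell structure whose vertices are the points of $V$ and the images of the corners, and whose faces are the rectangles over the sides. The class $\xi$ is represented by the cocycle which integrates $dz$ over the parts of an edge in $\Sigma_0$ and in $\Sigma_1$. On an edge $\{x\}\times[0,1]$ its value is $(o-x)+(x-o)=0$. Every other edge is part of a side, and its value lies in the corresponding line. Thus the cocycle defines a class relative to $\GG$, that is, an element of $\bigoplus_SH^1_c(S)$. This proves (2).

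By (1), the boundary curves of a regular neighborhood of a component of $\GG$ have monodromy $\pm1$. So the product of the monodromies at its punctures is $\pm1$. The cube vertices all have the same monodromy of order four, and the other punctures have monodromy $-1$. This proves (3).
\end{proof}

\begin{proposition}\label{proposition_arc}
Let $\Gamma$ be a component of $\GG$ containing a cube vertex. Every neighborhood of $\Gamma$ contains a simple arc $\alpha$ between two cube vertices with the following property. If $\delta_1$ is the restriction to $H^1_c(Y_1)$ of the period over $\alpha$, then
$$\delta_1\neq0\qquad\text{and}\qquad\delta_1(\xi_1)\in\Q(i).$$
\end{proposition}
\begin{proof}
By Lemma \ref{lemma_regions} (2), $\xi$ has a representative which vanishes near $\GG$. By Lemma \ref{lemma_regions} (3), $\Gamma$ contains a simple path between two distinct cube vertices. Push it slightly off any punctures in its interior, and call the result $\alpha$. Let $\delta$ be the period over $\alpha$. Then $\delta(\xi)=0$, so
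$$\delta_1(\xi_1)=-\delta(\xi_0)\in\Q(i).$$

Suppose that $\delta_1=0$. Then $\delta(\xi_0)=0$ as well. Write $\delta=\langle\,\cdot\,,w\rangle$, so that $A(w)=-2$ by Lemma \ref{lemma_arcnorm}. Since $w$ is orthogonal to $H^1_c(Y_1)$, Poincar\'e duality shows that a compactly supported representative of $w$ is exact on a neighborhood of $Y_1$ and the equator. Its primitive is flat near the punctures, and hence vanishes there. After subtracting the differential of a cutoff of this primitive, $w$ has compact support in $Y_0$. It therefore defines a class $w_0\in H(Q_0)$ with $A(w_0)=-2$. The functional $\delta_0=\langle\,\cdot\,,w_0\rangle$ on $H(Q_0)$ has norm $-2$, and it agrees with $\delta$ on classes coming from $H^1_c(Y_0)$. In particular, $\delta_0([dz])=\delta(\xi_0)=0$.

We claim that $\delta_0(\eta)\in\Z[i]$ for every edge-integral class $\eta$. In situation (I), $\eta$ is integral, so it lifts to an integral class in $H^1_c(Y_0)$. The period of that lift over $\alpha$ lies in $\Z[i]$. In situation (II), the monodromy on $Y_1$ is $\pm1$ and the monodromy of the equator is $-1$. Each subarc of $\alpha$ in $\Sigma_1$ can thus be replaced by a path in the equator with the same endpoints and the same parallel transport. This does not change the period of a class supported in $Y_0$. Hence $\delta_0$ is the period over a path in $C/\sigma$ between two cube vertices. That path lifts to a path between vertices of $C$, and its period is a $\Z[i]$-linear combination of the periods over edges.

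This proves the claim, and so $\delta_0$ contradicts Lemma \ref{lemma_noroot}.
\end{proof}

\subsection{Symmetric tilings}\label{subsection_symmetrize}
To reach situation (II) we need a lattice tiling. It is well known that polyominoes which tile by translations also tile by a lattice (see \cite{BN91}). We need a version for polygons which keeps track of the lattice.

\begin{lemma}\label{lemma_lattice}
If a centrally symmetric simple polygon $P$ is a fundamental domain for $G(\Lambda,c)$, then $P$ tiles the plane by a lattice $\Lambda'\subset\Q\Lambda$.
\end{lemma}
\begin{proof}
By central symmetry, the tiles are $P+\lambda$ and $P+v+\lambda$ for some $v\in\C$ and all $\lambda\in\Lambda$. Some point lies in three tiles by Lebesgue's covering theorem. Hence $P$ contains two points which differ by a non-zero $\lambda\in\Lambda$. Choose a basis $a,b$ of $\Lambda$ with $\lambda\in\Z a$, and pass to the cylinder $Z=\C/\Z a$. We regard $a$ as horizontal and $b$ as pointing upwards.

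Join the two points by a polygonal path through the interior of $P$. Its image in $Z$ contains a simple non-contractible loop $\gamma$ which meets the interior of $P$. The interior of any other tile is connected and misses $\gamma$, so it lies on one side of $\gamma$. Suppose another tile had the form $P+u$ with $u$ horizontal. Then $\gamma+u$ would lie weakly on one side of $\gamma$, and the area between the two loops would be zero. This forces $\gamma=\gamma+u\subset P+u$, which is impossible. We may therefore choose $v$ so that its height is strictly between those of $0$ and $b$.

Let $U$ be the component of $Z\setminus P$ containing the upper end. It does not contain the lower end, because of $\gamma$. A tile higher than $P$ has interior points above all of $P$, so its interior lies in $U$. Likewise, a lower tile misses $U$. Thus, up to sets of measure zero, $U$ is the union of the tiles higher than $P$. The same statement holds for every tile. Setting $W=P\cup U$, we obtain
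$$U=W+v\qquad\text{and}\qquad U+v=W+b.$$
The first equality says that $P=W\setminus(W+v)$, so the translates of $P$ by $\Z v$ tile $Z$. The two together give $W+(2v-b)=W$, so $2v-b=xa$ for some real $x$. If $x$ is rational, take $\Lambda'=\Z a+\Z v$. If $x$ is irrational, then $W$ is invariant under all horizontal translations. In that case $U=W+b/2$, and we take $\Lambda'=\Z a+\Z(b/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_relation}]
For (1), we use situation (I). The rational functionals on $H^1_c(Y_1)$ form a three-dimensional space over $\Q(i)$. Their values on $\xi_1$ include $a/2$, $b/2$, and $c-o$, since these are periods of $dz$ between punctures of $Y_1$. Suppose that $1,a,b,c$ are independent. Then evaluation on $\xi_1$ is injective, and its image meets $\Q(i)$ only in zero. This contradicts Proposition \ref{proposition_arc}.

For (2), the rotation of $C$ preserves the complement of the cut tree, so it induces a rotation of the plane which preserves $P$. This acts freely on $\partial P$, so its center $o$ is an interior point. Hence the rotation of $C$ fixes a point which is not a vertex, and its order is two or four. Passing to its square if necessary, we obtain a half-turn $\sigma$ of $P$ which descends to $C$.

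By Lemma \ref{lemma_lattice}, we are in situation (II) with $\Q\Lambda'=\Q a+\Q b$. The rational functionals on $H^1_c(Y_1)$ now form a two-dimensional space, and their values on $\xi_1$ include $a$ and $b$. If $1,a,b$ were independent, we would again contradict Proposition \ref{proposition_arc}.
\end{proof}

\section{Folding to the regular tetrahedron}\label{section_tetrahedron}

In this section we prove Theorem \ref{theorem_main}. Throughout, $P$ is a common unfolding of $C$ and a regular tetrahedron $Q_1=\C/G(\Lambda,c)$ with $\Lambda=t\Z[\omega]$, and we use the notation of situation (I).

\begin{proof}[Proof of Theorem \ref{theorem_main} (1)]
If the cut tree on $C$ is invariant under a non-trivial rotation, then $1,t,t\omega$ are dependent over $\Q(i)$ by Theorem \ref{theorem_relation} (2). Since $\omega\notin\Q(i)$, this gives $t\in\Q(i,\omega)$. That contradicts Lemma \ref{lemma_galois}.
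\end{proof}

\subsection{Rational angles}
Call a region \emph{essential} if at least four of its ends have monodromy $-1$. A region is a planar surface with monodromy $\pm1$, so the number of such ends is even. If $S$ is not essential, then filling in its other ends gives a sphere with zero or two punctures, whose $H^1_c$ vanishes. Hence $A$ is identically zero on $H^1_c(S)$.

The next proof compares signs of area after Galois conjugation. This idea appears for tilings in \cite{Lac90} and for common unfoldings in \cite{DK26}.

\begin{lemma}\label{lemma_directions}
There are two sides of $P$, each belonging to an essential region, whose directions differ by an irrational multiple of $\pi$.
\end{lemma}
\begin{proof}
Suppose not. Then there are $d\in\C^*$ and a cyclotomic field $K\supset\Q(i,\omega)$ such that every side belonging to an essential region is parallel to $d\zeta$ for some root of unity $\zeta\in K$. Set $K^+=K\cap\R$. Given a $K^+$-linear map $\phi:\R\to K^+$, define $\psi:\C\to K$ by
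$$\psi\big(d(x+iy)\big)=\phi(x)+i\phi(y)\qquad(x,y\in\R).$$
This map is $K$-linear, and it sends each line $d\zeta\R$ into $\zeta\R$. Choose $\phi$ so that $\psi(1)\neq0$.

All of our cohomology groups and the maps between them are defined over $\Q(i)$, so we may apply $\psi$ to the coefficients of a class. If $S$ is essential, then $\psi\xi_S$ has coefficients in a flat real line bundle, so $A(\psi\xi_S)=0$. For the other regions, $A$ vanishes on all of $H^1_c(S)$. Distinct regions are disjoint, so Lemma \ref{lemma_regions} (2) gives $A(\psi\xi)=0$.

We now compute the same number from $\xi=\xi_0+\xi_1$. The image of $\xi_0$ in $H(C)$ is a rational class of area $6$. The image of $\xi_1$ in $H(Q_1)$ is $t\eta$, where $\eta$ is defined over $K$ and has area $6/|t|^2$. Since $\Sigma_1$ and $Q_1$ have opposite orientations,
$$0=A(\psi\xi)=6|\psi(1)|^2-\frac{6|\psi(t)|^2}{|t|^2}.$$
By (\ref{equation_scale}) and Lemma \ref{lemma_galois}, we get $\psi(1)=0$, which is a contradiction.
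\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main} (2)]
If every angle of $P$ is a rational multiple of $\pi$, so is the angle between any two sides. This contradicts Lemma \ref{lemma_directions}.
\end{proof}

\subsection{Reflections}
For a mirror symmetry, we use Lemma \ref{lemma_directions} to confine the arc of Proposition \ref{proposition_arc} to one side of the mirror.

\begin{proof}[Proof of Theorem \ref{theorem_main} (3)]
Let $\rho$ be a reflection of $P$ which descends to both solids. It is a symmetry of the square grid, so it preserves $\Q(i)$, and we may choose $o$ on its axis. Choose the homeomorphism $P\setminus\{o\}\cong\partial P\times[0,\frac12)$ to commute with $\rho$. Then $\rho$ acts on $\Sigma$ and preserves $\GG$. On each solid $\rho$ is the reflection in a plane. Its fixed set in $\Sigma$ is therefore a circle, which bounds two open disks, and each disk meets $\Sigma_j$ in one open half of $Q_j$. A mirror of a regular tetrahedron passes through two vertices, so each disk contains exactly one vertex of $Q_1$.

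Two sides which belong to the same region are parallel or perpendicular, by Lemma \ref{lemma_regions} (1). If a side belongs to a $\rho$-invariant region, then so does its mirror image, and its angle with the axis is a multiple of $\pi/4$. By Lemma \ref{lemma_directions}, some essential region $S$ is therefore not $\rho$-invariant. It misses the fixed circle, so it lies in one of the two disks, say $\Sigma^+$.

The ends of $S$ correspond to the components of $\Sigma\setminus S$. At least four of these components contain punctures. One component contains $\Sigma\setminus\Sigma^+$, and at most one other contains a vertex of $Q_1$. So some component lies in $\Sigma^+$ and contains a cube vertex. The component $\Gamma$ of $\GG$ through that vertex then lies in $\Sigma^+$. Take the arc $\alpha$ of Proposition \ref{proposition_arc} inside $\Sigma^+$.

Let $c_+\in\partial P$ be a preimage of the vertex of $Q_1$ in $\Sigma^+$. Each subarc of $\alpha$ in $\Sigma_1$ is a loop based at $f_1(o)$ in an open half of $Q_1$. That half contains no other vertex, so the loop is homotopic to a power of the loop around $f_1(c_+)$. Hence $\delta_1$ is $n$ times the period over a path in $P$ from $o$ to $c_+$, for some $n\in\Z[i]$. Proposition \ref{proposition_arc} says that $n\neq0$ and $n(c_+-o)\in\Q(i)$. Thus $c_+\in\Q(i)$, and so $\rho(c_+)\in\Q(i)$ too.

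These are two distinct centers of half-turns in $G(\Lambda,c)$. Therefore $2(\rho(c_+)-c_+)$ is a non-zero element of $t\Z[\omega]\cap\Q(i)$. It follows that $t\in\Q(i,\omega)$, which contradicts Lemma \ref{lemma_galois}.
\end{proof}

\subsection{The asymmetric case}\label{subsection_remaining}
For an arbitrary common unfolding, Theorem \ref{theorem_relation} (1) and Lemma \ref{lemma_galois} give
$$c\in\Q(i)+t\,\Q(i,\omega).$$
So the relation restricts the position of the tetrahedral tiling relative to the square grid, but it no longer yields a contradiction. A rotational symmetry is what removes $c$ from the relation. If Theorem \ref{theorem_relation} (2) held without its hypothesis, the cube and the regular tetrahedron would have no common unfolding at all. We do not know whether it does.

\begin{thebibliography}{ADKU22}

\bibitem[ADKU22]{ADKU22}
Elena Arseneva, Erik~D. Demaine, Tonan Kamata, and Ryuhei Uehara, \emph{Discretization to prove the nonexistence of ``small'' common unfoldings between polyhedra}, Proceedings of the 34th Canadian Conference on Computational Geometry, 2022.

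\bibitem[Aki07]{Aki07}
Jin Akiyama, \emph{Tile-makers and semi-tile-makers}, Amer. Math. Monthly \textbf{114} (2007), 602--609.

\bibitem[BN91]{BN91}
Dani\`ele Beauquier and Maurice Nivat, \emph{On translating one polyomino to tile the plane}, Discrete Comput. Geom. \textbf{6} (1991), 575--592.

\bibitem[DK26]{DK26}
Erik~D. Demaine and Tonan Kamata, \emph{Almost all pairs of convex polyhedra have no common unfolding}, 2026, arXiv:2612.05415.

\bibitem[DM86]{DM86}
Pierre Deligne and George~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 5--89.

\bibitem[DO07]{DO07}
Erik~D. Demaine and Joseph O'Rourke, \emph{Geometric folding algorithms: linkages, origami, polyhedra}, Cambridge University Press, 2007.

\bibitem[HU10]{HU10}
Takashi Horiyama and Ryuhei Uehara, \emph{Nonexistence of common edge developments of regular tetrahedron and other Platonic solids}, China-Japan Joint Conference on Computational Geometry, Graphs and Applications, 2010.

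\bibitem[Kon07]{Kon07}
Shigeyuki Kond\=o, \emph{The moduli space of 8 points on $\mathbf{P}^1$ and automorphic forms}, Algebraic geometry, Contemp. Math., vol. 422, Amer. Math. Soc., 2007, arXiv:math/0504233.

\bibitem[Lac90]{Lac90}
Mikl\'os Laczkovich, \emph{Tilings of polygons with similar triangles}, Combinatorica \textbf{10} (1990), 281--306.

\bibitem[SHU11]{SHU11}
Toshihiro Shirakawa, Takashi Horiyama, and Ryuhei Uehara, \emph{Construction of common unfolding of a regular tetrahedron and a cube}, 27th European Workshop on Computational Geometry, 2011.

\bibitem[Thu98]{Thu98}
William~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, The Epstein birthday schrift, Geom. Topol. Monogr., vol.~1, 1998, pp.~511--549.

\end{thebibliography}

\end{document}
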